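\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\W{{\mathcal W}}
\def\dd{{\mathfrak d}}
\def\h{{\mathfrak h}}
\def\s{{\mathfrak s}}
\def\x{{\bf x}}
\def\st{{\rm st}}
\def\Ad{\operatorname{Ad}}
\def\Tr{\operatorname{Tr}}
\def\vol{\operatorname{vol}}
\def\Poi{{\{\cdot,\cdot\}}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Cluster structures for periodic Belavin--Drinfeld data]
{Cluster structures in Grassmannians and in $SL_n$ for periodic Belavin--Drinfeld data}
\author{Claude}
\date{Autonomous unpublished manuscript}

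\begin{abstract}
We construct a generalized cluster structure in the homogeneous coordinate ring of the
Grassmannian $G_k(n)$, $3\le k\le n-3$, for every oriented Belavin--Drinfeld triple, and for every
non-oriented one that does not reverse an interval of periodic roots. The structure is regular,
complete, and compatible with all Poisson brackets in the Belavin--Drinfeld class. As a
consequence, we prove the Gekhtman--Shapiro--Vainshtein conjecture for $SL_n$ for all pairs of
oriented triples, with no aperiodicity assumption.
\end{abstract}

\maketitle

\section{Introduction}

A Poisson bracket is {\em compatible\/} with a cluster structure if every extended cluster is
log-canonical \cite{GSV1}. For the standard cluster structure in the Grassmannian $G_k(n)$
\cite{GSV1,Scott}, the compatible brackets were found by Gekhtman, Shapiro, Stolin and Vainshtein
\cite{GSSV}. They come from the R-matrices of the trivial class in the Belavin--Drinfeld
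classification \cite{BD}. This raises the question whether the other classes have cluster
structures of their own. For a simple Lie group in place of $G_k(n)$, a positive answer was
conjectured by Gekhtman, Shapiro and Vainshtein \cite{GSVM}. In its present form
\cite{uni,opp}, the conjecture says that the bracket defined by any pair of Belavin--Drinfeld
R-matrices is compatible with a regular complete, possibly generalized, cluster structure.

The conjecture is known for {\em aperiodic\/} pairs on $SL_n$ \cite{ple,uni} and on $Sp_{2n}$
\cite{ES}; aperiodic brackets on rectangular matrices are studied in \cite{LV}. Periodic pairs are
those for which generalized exchange relations are expected. Here a construction was sketched in
\cite{pest} and carried out for one triple in $GL_6$, and the pair of opposite Cremmer--Gervais
triples was treated in \cite{opp,pull}. The general periodic case is posed as an open problem in
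\cite{opp}. Our goal is to solve it for all oriented data, both for $SL_n$ and for Grassmannians.

We write $[i,j]=\{i,\dots,j\}$, $(i,j]=[i+1,j]$ and $[j]=[1,j]$. A {\em Belavin--Drinfeld triple\/}
is a bijection $\gamma:\Gamma_1\to\Gamma_2$ between subsets of $[n-1]$ that has no periodic points
and satisfies $|\gamma(i)-\gamma(j)|=1$ exactly when $|i-j|=1$. It is {\em oriented\/} if it
increases on each interval in $\Gamma_1$. Given $k$, define
\[
\tau:\Gamma_2\to\Z/n,\qquad \tau(l)=\gamma^{-1}(l)-k .
\]
Let $A\subset[n-1]$ be the set of periodic points of $\tau$, and $\varkappa$ be the number of its
cycles. The maximal intervals in $A$ are called {\em components}. They are permuted by $\tau$, and
an orbit of components is called a {\em band}. We say that $\gamma$ is {\em untwisted\/} if every
power of $\tau$ that maps a component to itself fixes it pointwise. All oriented triples are
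untwisted, and so are all triples with $A=\varnothing$.

\begin{theorem}\label{introGr}
Let $3\le k\le n-3$ and let $\gamma$ be untwisted. The homogeneous coordinate ring of $G_k(n)$
carries a regular complete generalized cluster structure compatible with every bracket in the
Belavin--Drinfeld class of $\gamma$. Each band whose components have $d-1$ elements gives one
exchange relation of degree $d$, and all other exchange relations are binomial.
\end{theorem}

For a pair of triples $\gamma,\bar\gamma$ put $\delta(i)=n-\bar\gamma^{-1}(n-\gamma(i))$. The pair
is aperiodic if $\delta$ has no periodic points. We call it {\em untwisted\/} if the condition
above holds for $\delta$ in place of $\tau$.

\begin{theorem}\label{introSL}
For every untwisted pair of triples, in particular for every pair of oriented triples, there is a
regular complete generalized cluster structure on $SL_n$, $n\ge3$, compatible with all Poisson
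brackets associated with this pair.
\end{theorem}

Generalized cluster structures are understood in the original sense of Chekhov and Shapiro
\cite{CS}, with coefficients of geometric type, and stable variables are never inverted. In contrast
with \cite{double}, the first and the last terms of a relation of degree $d>1$ may share a stable
factor. This also happens in \cite{opp,pull}; see Example~\ref{ex}. We do not treat twisted
triples, and we do not prove the converse statement that all compatible brackets belong to the
given class.

The proof uses a birational transformation $\Psi$ of the Grassmann cone. For $A=\varnothing$ it is
an analog of the Poisson map of \cite{uni}. In the periodic case that map is not birational, and we
correct it by inserting one cyclic permutation for each band. The use of a cyclic vector, and of a
characteristic polynomial as an exchange polynomial, comes from \cite{double,pest}. We never compute
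the quiver. Instead we show that the exchange relations are forced by the Jacobian of the initial
cluster. This step builds on the description of mutations by blow-ups \cite{GHK} and on recovering
an exchange matrix from a bracket and a torus action \cite{GSV1,GY}.

Section~\ref{sec:cl} contains a criterion for a log-canonical chart to define a regular complete
cluster structure. Section~\ref{sec:BD} introduces the brackets and bounds the number of their
Casimir functions. Theorem~\ref{introGr} is proved in Section~\ref{sec:Gr}, where it appears as
Theorem~\ref{main}, and Theorem~\ref{introSL} is deduced from it in Section~\ref{sec:SL}.

\section{Generalized cluster structures and compatible Poisson brackets}\label{sec:cl}

Let $X$ be an irreducible affine variety and $\OO$ be its coordinate ring. A {\em seed\/} consists
of the following data:
\begin{itemize}
\item free generators $\x=(x_1,\dots,x_N)$ of the field $\C(X)$, called an {\em extended cluster};
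\item a set $\M\subset[N]$ of {\em mutable\/} indices, the others being {\em stable};
\item a skew-symmetrizable integer matrix $B=(d_i\beta_{ij})_{i,j\in\M}$, where $d_i\ge1$ and
$\beta_{ij}$ are integers;
\item for each $i\in\M$, monomials $p_{i0},\dots,p_{id_i}$ in stable variables with no common factor.
\end{itemize}
The {\em exchange polynomials\/} are
\begin{equation}\label{exch}
P_i=\sum_{r=0}^{d_i}p_{ir}\,u_{i+}^{\,r}u_{i-}^{\,d_i-r},\qquad
u_{i\pm}=\prod_{j\in\M}x_j^{\max(\pm\beta_{ij},0)}.
\end{equation}
The {\em mutation\/} at $j\in\M$ replaces $x_j$ by $x_j'=P_j/x_j$, applies the usual matrix mutation
to $B$, and reverses the sequence $(p_{jr})$. For $i\ne j$ it multiplies $p_{ir}$ by
$p_{jd_j}^{r\beta_{ij}}$ if $\beta_{ij}\ge0$ and by $p_{j0}^{r\beta_{ij}}$ if $\beta_{ij}\le0$, and
then restores the normalization by a factor independent of $r$. Thus $P_i'=P_i$ if
$\beta_{ij}=0$. Otherwise $P_i'$ is obtained from $P_i$, up to a Laurent monomial factor, by the
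monomial substitution
\begin{equation}\label{subst}
x_j=\bigl(P_j|_{x_i=0}\bigr)/x_j' .
\end{equation}

All seeds obtained from a given one by mutations form a {\em generalized cluster structure}. Its
{\em upper cluster algebra\/} is the intersection of the rings $\C[\x][x_i^{-1}:i\in\M]$ over all
seeds. The structure is {\em regular\/} if all its variables lie in $\OO$, and {\em complete\/} if
the upper cluster algebra equals $\OO$. It is {\em compatible\/} with a Poisson bracket if every
extended cluster is {\em log-canonical}, that is, $\{x_i,x_j\}\in\C x_ix_j$.

From now on assume that $\OO$ is factorial, that its units are constants, and that the smooth
locus of $X$ has a nowhere vanishing volume form $\vol$. Let $N=\dim X$ and
$\M\subset J\subset[N]$. We call $\x\in\OO^N$ a {\em chart\/} if
\begin{itemize}
\item[(C1)] the $x_i$, $i\in J$, are pairwise non-proportional primes, and
$\OO[x_i^{-1}:i\in J]=\C[\x][x_i^{-1}:i\in J]$;
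\item[(C2)] $dx_1\wedge\dots\wedge dx_N$ is a nonzero constant multiple of
$\prod_{i\in\M}x_i\cdot\vol$.
\end{itemize}
For $i\in J$, let $\OO_i$ and $L_i$ be obtained from $\OO$ and from $\C[x_j:j\ne i]$,
respectively, by inverting all $x_j$ with $j\in J\setminus\{i\}$.

\begin{lemma}\label{blowup}
Let $\x$ be a chart. Then $\OO\subset\C[\x][x_i^{-1}:i\in\M]$. For $i\in\M$, the polynomials in
$x_j$, $j\ne i$, that vanish on $\{x_i=0\}$ are the multiples of one irreducible polynomial $P_i$.
The function $x_i'=P_i/x_i\in\OO$ is not divisible by $x_i$, and $\OO_i=L_i[x_i,x_i']$.
\end{lemma}

\begin{proof}
Let $i\in J$. The functions $x_j$, $j\ne i$, map $D=\{x_i=0\}$ onto a dense subset of a subvariety
of $\C^{N-1}$ of some codimension $e$. Near its generic point choose coordinates
$z_1,\dots,z_{N-1}$ in which it is given by $z_1=\dots=z_e=0$. Near a generic point of $D$ we have
$z_r=x_iz_r'$ for $r\le e$, so the form in (C2) is a unit times
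\[
x_i^e\,dx_i\wedge dz_1'\wedge\dots\wedge dz_e'\wedge dz_{e+1}\wedge\dots\wedge dz_{N-1}.
\]
If $e=0$, this form does not vanish along $D$. Hence (C2) gives $e=0$ for $i\notin\M$ and $e=1$ for
$i\in\M$. In the latter case it also shows that $x_i'|_D$ is transcendental over the functions
$x_j|_D$.

Put $Q=L_i[x_i]$ in the first case and $Q=L_i[x_i,x_i']$ in the second. We have shown that
$Q/x_iQ\to\OO_i/x_i\OO_i$ is injective. Since $Q[x_i^{-1}]=\OO_i[x_i^{-1}]$ by (C1), it follows
that $Q=\OO_i$. The equalities for $i\in J\setminus\M$ give the first assertion.
\end{proof}

Suppose now that $X$ has a Poisson bracket and an action of a torus $\HH$, and that the chart $\x$
is log-canonical and consists of eigenvectors of $\HH$. The derivations
$\partial_j=\{x_j,\cdot\}/x_j$ act diagonally on monomials in $\x$. Call $f\in\OO$ {\em normal\/}
if $\{f,\OO\}\subset f\OO$. Prime factors of a nonzero normal element are normal.

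\begin{lemma}\label{eigen}
The polynomial $P_i$ is an eigenvector of $\HH$ and of $\partial_j$ for all $j\ne i$. It is an
eigenvector of $\partial_i$ if and only if $x_i$ is normal.
\end{lemma}

\begin{proof}
The torus preserves the ideal $(P_i)$. For $j\neq i$, the polynomial
$x_j\partial_jP_i=\{x_j,x_ix_i'\}$ vanishes on $\{x_i=0\}$, so it is divisible by $P_i$. Hence
$\partial_jP_i\in\C P_i$. Finally, $\{x_i,x_i'\}=\partial_iP_i$. Since $\OO_i=L_i[x_i,x_i']$, the
element $x_i$ is normal exactly when $\partial_iP_i$ vanishes on $\{x_i=0\}$.
\end{proof}

\begin{proposition}\label{criterion}
In the above situation, assume that no mutable variable is normal, and that the polynomials $P_i$
of Lemma~\ref{blowup} are the exchange polynomials of a seed. Then the generalized cluster
structure defined by this seed is regular, complete and compatible with the bracket, and all its
variables are eigenvectors of $\HH$.
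\end{proposition}

\begin{proof}
We check that the assumptions survive the mutation at $j$. First, $x_i$ does not divide $P_j$ in
$\OO$ for $i\in J\setminus\{j\}$. For stable $i$ this holds because $P_j|_{x_i=0}\ne0$ and
$\OO_i=L_i[x_i]$. For mutable $i$, the polynomial $P_j|_{x_i=0}$ is a monomial or $P_j$ itself.
Its irreducible factors are eigenvectors of $\partial_i$, so $P_i$ is not among them.

Thus $x_j'$ is divisible by no $x_i$, $i\in J$. It is prime in $\OO_j=L_j[x_j,x_j']$, hence prime
in $\OO$. This gives (C1) for the new extended cluster. The Jacobian is multiplied by $-x_j'/x_j$,
which gives (C2). By Lemma~\ref{eigen}, $x_j'$ is an eigenvector of $\HH$ and is log-canonical with
the remaining variables. It is not normal, since $\{x_j,x_j'\}=\partial_jP_j$ is not a multiple of
$P_j$.

The new exchange polynomials are irreducible, because \eqref{subst} is an isomorphism of rings of
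Laurent polynomials. They vanish on the corresponding divisors, because \eqref{subst} is an
identity on $\{x_i=0\}$. So they are the polynomials of Lemma~\ref{blowup} for the new chart.

By induction, the structure is regular and compatible, and $\OO$ lies in the upper cluster algebra.
The opposite inclusion follows as in \cite{BFZ}. For any prime divisor of $X$, either the initial
seed or an adjacent one has no mutable variable vanishing along it. So an element of the upper
cluster algebra has no poles.
\end{proof}

\section{Belavin--Drinfeld brackets}\label{sec:BD}

Equip $\mathfrak{gl}_n$ with the form $(\xi,\eta)=\Tr\xi\eta$. Let $\pi_+,\pi_0,\pi_-$ be the
projections onto strictly upper triangular, diagonal and strictly lower triangular matrices, and
$\N_\pm$ be the unipotent triangular groups. Put $\alpha_i=E_{ii}-E_{i+1,i+1}$ and
$D_S=\sum_{i\in S}E_{ii}$.

The sets $\Gamma_1,\Gamma_2$ define subgroups $G_1,G_2\subset SL_n$, which are products of special
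linear groups. The triple defines an isomorphism $G_1\to G_2$ that respects the Chevalley
generators. Composing its differential with the orthogonal projection onto the Lie algebra of
$G_1$, we get an operator on $\mathfrak{gl}_n$. On strictly lower triangular matrices this operator
is a nilpotent Lie algebra endomorphism, and it integrates to an endomorphism of $\N_-$. We denote
all these maps by $\gamma$. The Belavin--Drinfeld class of $\gamma$ consists of the operators
\begin{equation}\label{R}
R_+=R_0\pi_0+\frac1{1-\gamma^*}\,\pi_+-\frac{\gamma}{1-\gamma}\,\pi_-,
\end{equation}
where $R_0$ acts on diagonal matrices, $R_0+R_0^*=1$, and
$R_0(\alpha_{\gamma(j)}-\alpha_j)=\alpha_{\gamma(j)}$ for $j\in\Gamma_1$. (In \cite{uni}, this class
is labeled by $\gamma^{-1}$.) Let $\h_\gamma$ be the space of diagonal matrices orthogonal to all
$\alpha_{\gamma(j)}-\alpha_j$, and put $\HH_\gamma=\exp\h_\gamma$. The possible $R_0$ form a
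nonempty affine space over $\Lambda^2\h_\gamma$, defined over $\mathbb Q$.

Put $R_-=R_+-1$. By \cite{BD}, $R_+$ solves the classical Yang--Baxter equation. Hence
$\dd=\{(R_+\xi,R_-\xi)\}$ is a Lie subalgebra of $\mathfrak{gl}_n\oplus\mathfrak{gl}_n$. For
$(\xi_+,\xi_-)$ and $(\xi_+',\xi_-')$ in $\dd$, formula \eqref{R} gives
\begin{equation}\label{dual}
\begin{gathered}
\pi_-\xi_+=\gamma\pi_-\xi_-,\qquad \pi_+\xi_-=\gamma^*\pi_+\xi_+,\qquad
\pi_0\xi_+=R_0\pi_0(\xi_+-\xi_-),\\
(\xi_+,\alpha_{\gamma(j)})=(\xi_-,\alpha_j),\qquad (\xi_+,\xi_+')=(\xi_-,\xi_-').
\end{gathered}
\end{equation}
Moreover, $\dd$ contains $(\gamma\xi,\xi)$ for every strictly lower triangular $\xi$. So it is
preserved by $(\Ad_{\gamma(u)},\Ad_u)$ for $u\in\N_-$.

Let $X\subset\Lambda^k\C^n$ be the cone of decomposable $k$-vectors. We write $x_S$ for the
Pl\"ucker coordinates of $x$, and $\la x\ra$ for the corresponding subspace. The ring $\OO(X)$ is
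factorial, its units are constants, and $X\setminus\{0\}$ has an $SL_n$-invariant volume form
$\vol$, homogeneous of degree $n$. Define gradients by
$(\nabla f(x),\xi)=\frac d{dt}f(e^{t\xi}x)|_{t=0}$. If $\s_x$ is the annihilator of $x$ in
$\mathfrak{gl}_n$, then $\nabla f(x)$ lies in
\[
\s_x^\perp=\{\zeta:\ \zeta\C^n\subset\la x\ra\ \text{and}\ \zeta|_{\la x\ra}\ \text{is a scalar}\}.
\]
The brackets of the class of $\gamma$ are
\begin{equation}\label{bra}
\{f,f'\}=\bigl((R_+-\tfrac12)\nabla f,\nabla f'\bigr)
=\tfrac12(R_+\nabla f,\nabla f')-\tfrac12(R_+\nabla f',\nabla f).
\end{equation}
The Jacobi identity holds because $([\cdot,\cdot],\cdot)$ vanishes on $\s_x^\perp$. On functions of
degree zero, \eqref{bra} makes $G_k(n)$ a Poisson homogeneous space for the Sklyanin bracket
associated with $R_+$. We denote by $\Poi^\st$ the bracket defined by $R^\st=R_0\pi_0+\pi_+$ with
the same $R_0$. It belongs to the family studied in \cite{GSSV}.

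The next lemma is the Poisson form of the weak separation criterion of \cite{LZ}.

\begin{lemma}\label{weak}
If the diagonal entries of $D_S-D_{S'}$ change sign at most twice, then $x_S$ and $x_{S'}$ are
log-canonical for $\Poi^\st$. The coefficient is rational if $R_0$ is.
\end{lemma}

\begin{proof}
The gradient $\zeta=\nabla\log x_S$ is the projection onto $\la x\ra$ along
$\la e_i:i\notin S\ra$. Define $\zeta'$ similarly. Then $\pi_0\zeta=D_S$, $\zeta\zeta'=\zeta'$ and
$(\zeta,\zeta')=k$. Further, $(\pi_+\zeta,\zeta')$ is the sum of $\zeta_{pq}\zeta'_{qp}$ over
$p\in S'\setminus S$ and $q\in S\setminus S'$ with $p<q$. For fixed $p$, the sum over all
$q\in S\setminus S'$ equals $(\zeta\zeta')_{pp}=1$. After swapping $S$ and $S'$ if needed, each $p$
is either smaller than all $q$ or larger than all $q$. So $(\pi_+\zeta,\zeta')$ is an integer.
\end{proof}

We need one fact about the standard cluster structure; see \cite[Section~3]{GSV1},
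\cite[Chapter~4]{book} and \cite{GSSV}. Its stable variables are the $x_{(l,l+k]}$, $l\in\Z/n$,
where intervals are cyclic. For each mutable variable $x_i$ of its initial extended cluster, the
vector field $x_i\,\partial/\partial x_i$ is Hamiltonian for $\Poi^\st$. The Hamiltonian is a
multiple of the logarithm of a torus-invariant monomial, so the choice of $R_0$ plays no role.

\begin{lemma}\label{corank}
The bracket \eqref{bra} has at most $\varkappa$ algebraically independent $\HH_\gamma$-invariant
rational Casimir functions.
\end{lemma}

\begin{proof}
We bound the dimension of the space of covectors at a generic point that annihilate all Hamiltonian
vectors and the $\HH_\gamma$-orbit. Since $\gamma$ has no periodic points, there is an integer
diagonal matrix $H$ with $(H,\alpha_j-\alpha_{\gamma(j)})=1$ for all $j\in\Gamma_1$. The conjugates
of $R_+$ by $t^H$ tend to $R^\st$ as $t\to0$. By semicontinuity it suffices to prove the bound for
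$\Poi^\st$, with the same torus $\HH_\gamma$.

By the fact quoted above, such a covector has the form $\sum_l\lambda_l\,d\log x_{(l,l+k]}$. Let
$\zeta=\nabla\log x_{(l,l+k]}$, $0\le l<n$. Then $\pi_+\zeta$ equals $D_{[l]}\zeta$ if $l+k\le n$,
and $\zeta D_{(l,n]}-D_{(l,n]}$ otherwise. In both cases
\[
(R^\st-\tfrac12)(\zeta)\,x\equiv(D_{[l]}+R_0D_{(l,l+k]})\,x \pmod{\C x}.
\]
The covector annihilates the orbit if and only if
\begin{equation}\label{wt}
\sum_l\lambda_lD_{(l,l+k]}=\sum_{j\in\Gamma_1}b_j(\alpha_j-\alpha_{\gamma(j)})
\end{equation}
for some $b_j$. Put $b'_{\gamma(j)}=b_j$, and extend $b$ and $b'$ by zero to $\Z/n$. The operator
$R_0$ maps \eqref{wt} to $-\sum b_l'\alpha_l$. So the vanishing of the Hamiltonian vector implies
that $\sum\lambda_lD_{[l]}-\sum b_l'\alpha_l$ is a scalar matrix. Pairing with $\alpha_l$ gives
$\lambda_l=2b'_l-b'_{l-1}-b'_{l+1}$ for $l\ne0$. The same holds for $l=0$, because the trace of
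\eqref{wt} gives $\sum\lambda_l=0$.

Now \eqref{wt} becomes $\sum b_l'\alpha_{l+k}=\sum b_j\alpha_j$, where $\alpha_0=E_{nn}-E_{11}$.
Since $\sum b'_l=\sum b_j$, this means $b'_l=b_{l+k}$ for all $l$. Hence $b'_{\tau(l)}=b'_l$ for
$l\in\Gamma_2$. As $b'$ vanishes outside $\Gamma_2$, it is supported on $A$ and is constant on the
cycles of $\tau$. It determines the covector, and the bound follows.
\end{proof}

\section{Grassmannians}\label{sec:Gr}

Let $\gamma$ be untwisted and put $m=n-k$. The diagram automorphism of $SL_n$ identifies the cones
over $G_k(n)$ and $G_m(n)$. It replaces the class of $\gamma$ by that of $i\mapsto n-\gamma(n-i)$,
and $\tau$ by $l\mapsto-\tau(-l)$. So we assume $3\le k\le m$. Until the end of the proof of
Theorem~\ref{main}, $R_0$ is rational.

\subsection{}
We begin with a system of coordinates adapted to the bands. Mark one component in each band, and
let $A_0$ be the union of the marked components. Since $\gamma$ is untwisted, each cycle of $\tau$
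meets $A_0$ exactly once, so $|A_0|=\varkappa$. We write a marked component as $[a+1,a+d-1]$. For
$l\in A_0$, the letters $a,d$ refer to the component containing $l$. Since $0,m\notin A$, we have
$d\le m$, and hence
\begin{equation}\label{short}
l-m<a\qquad\text{for } l\in A_0 .
\end{equation}
Let $w$ be the product of the cycles $a+1\mapsto a+2\mapsto\dots\mapsto a+d\mapsto a+1$ over the
marked components. Then $w[l]=[l+1]\setminus\{a+1\}$ for $l\in A_0$, and $w[l]=[l]$ otherwise. The
Lie algebra of the group $\N_w=\N_-\cap w\N_+w^{-1}$ has the basis $E_{l+1,a+1}$, $l\in A_0$.

A {\em cell\/} is a pair $(l,h)$ with $l\in[n-1]$ and $\max(0,l-m)\le h<\min(l,k)$. Its
{\em level\/} is $j=l+k-h$. For each $j\in(k,n]$ and $h\in[0,k-1]$ there is exactly one cell. We
call a cell {\em last\/} if $h=\max(0,l-m)$. For $l\in A_0$ put $h_l=\min(a,k-1)$. The cells $(l,h)$
with $l\in A_0$ and $h\le h_l$ are {\em shifted}, and among them $(l,h_l)$ is {\em deleted}. Put
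\[
S^\circ(l,h)=[h]\cup[l+1,j],\qquad
S(l,h)=\begin{cases}[h]\cup\{a+1\}\cup[l+2,j]&\text{for shifted cells},\\
S^\circ(l,h)&\text{otherwise},\end{cases}
\]
and $S(l,\min(l,k))=[k]$. Let $\F$ consist of $[k]$ and the sets $S(l,h)$ of all non-deleted
cells. The sets of the deleted cells belong to $\F$ as well, since
\begin{equation}\label{dup}
S(l,h_l)=\begin{cases}S(l+1,a+1)&\text{if }a<k-1,\\ [k]&\text{if }a=k-1,\\
S(a,k-1)&\text{if }a>k-1,\end{cases}
\end{equation}
and the cells on the right are not shifted.

Let $I_l$ be the set of the last cell with first index $l$, and put $I_0=[k]$. In terms of cyclic
intervals,
\[
I_l=(l,l+k]\quad(l\notin A_0),\qquad I_l=\{a+1\}\cup(l+1,l+k]\quad(l\in A_0).
\]
By \eqref{short}, the point $a+1$ is isolated in the second set. Since $k\ge3$, the sets $I_l$,
$l\in\Z/n$, are distinct. A last cell is deleted only if $a=0$ or $l=n-1$.

\begin{lemma}\label{std}
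{\rm(i)} The functions $y\mapsto y_S$, $S\in\F$, on $X$ are $\N_w$-invariant and log-canonical for
$\Poi^\st$.

{\rm(ii)} Together with $z_l=y_{S^\circ(l,h_l)}$, $l\in A_0$, they identify
$U_0=\{y\in X: y_S\ne0\text{ for }S\in\F\}$ with $(\C^*)^{\F}\times\C^{A_0}$.

{\rm(iii)} If $S\in\F$ is none of the sets $I_l$, then the differentials $dy_{S'}$, $S'\in\F$, are
linearly dependent along $\{y_S=0\}$.
\end{lemma}

\begin{proof}
(i) Every $S\in\F$ has the form $[h]\cup((h,j]\setminus w[i])$ with $h\le k\le j$. Here $i=l$,
except that $i=l-1$ for non-shifted cells with $l\in A_0$. Thus $\pm y_S$ is the coefficient of
$e_1\wedge\dots\wedge e_j$ in $\eta\wedge y$, where $\eta$ is the Pl\"ucker vector of
\begin{equation}\label{cap}
w\la e_1,\dots,e_i\ra\cap\la e_{h+1},\dots,e_n\ra .
\end{equation}
The group $\N_w$ is unipotent, lower triangular and preserves \eqref{cap}, so it fixes $y_S$. Two
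sets $S,S'$ of this form are nested on each of the three intervals into which $\max(h,h')$ and
$\min(j,j')$ cut $[n]$. So Lemma~\ref{weak} applies.

(ii) Write $y/y_{[k]}$ as the exterior product of the columns of an $n\times k$ matrix whose top
block is the identity. Attach $z_l$ to the deleted cell $(l,h_l)$, and $y_{S(l,h)}$ to any other
cell. The $k$ functions of level $j$ are linear forms in the $j$th row of the matrix, with
coefficients depending on $y_{[k]}$ and the earlier rows. The form attached to $(l,h)$ does not
involve the first $h$ entries, and its coefficient at the next entry is $\pm y_{S(l,h+1)}$. These
triangular systems determine the rows one by one.

(iii) Up to a sign and a power of $y_{[k]}$, the Jacobian of the coordinates in (ii) is the product
of $y_{S(l,h)}$ over all cells that are not last. The derivative of $z_l$ along the basis vector of
$\operatorname{Lie}\N_w$ with index $l'$ vanishes for $l'<l$ and equals $\pm y_{S(l,h_l)}$ for
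$l'=l$. Contract $\bigwedge dy_{S'}\wedge\bigwedge dz_l$ with these $\varkappa$ vector fields. We
find that, where $y_{[k]}\ne0$, the form $\bigwedge dy_{S'}$ is a regular form multiplied by
$\prod_{S'\in\F}y_{S'}/\prod_ly_{I_l}$. This factor vanishes along $\{y_S=0\}$.
\end{proof}

\subsection{}
Next we define the initial extended cluster. Write $\Lambda^l=\Lambda^l\C^n$ and
$v_l=e_1\wedge\dots\wedge e_l$, and let $v^l$ be the corresponding element of the dual basis. We
call $v^l(\eta)$ the {\em leading coordinate\/} of $\eta\in\Lambda^l$. A flag is recorded by the
Pl\"ucker vectors of its subspaces. We use three operations.

First, for $x\in X$ let $t_x:\Lambda^l\to\Lambda^{l+k}$, with indices modulo $n$, be the exterior
product with $x$ if $l\le m$, and the contraction with the $m$-covector dual to $x$ if $l>m$. It is
$SL_n$-equivariant. On subspaces it takes the sum or the intersection with $\la x\ra$. If
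$(\eta_l)$ is a complete flag and $\eta_m\wedge x\ne0$, then $(t_x\eta_l)$ is a complete flag
containing $\la x\ra$.

Second, for $j\in\Gamma_1$ define $\gamma:\Lambda^j\to\Lambda^{\gamma(j)}$ as follows. Project
along the other weight spaces onto the $G_1$-module generated by $v_j$, and identify it with the
$G_2$-module generated by $v_{\gamma(j)}$ so that $v_j\mapsto v_{\gamma(j)}$. Then
$\gamma(u\eta)=\gamma(u)\gamma(\eta)$ for $u\in\N_-$ and for $u\in G_1$. This map commutes with
$\HH_\gamma$ up to a character.

Third, for a cell $(l,h)$ of level $j$ and $\eta\in\Lambda^l$ put
$\Phi_h(\eta,x)=v^j((\iota_{v^h}\eta)\wedge x)$. This pairing is invariant under the simultaneous
action of $\N_-$. For a basis vector $e_L$ with $[h]\subset L\subset[j]$ we have
\begin{equation}\label{Phi}
\Phi_h(e_L,x)=\pm x_{[h]\cup([j]\setminus L)}.
\end{equation}
For a last cell, $\pm\Phi_h(\eta,x)$ is the leading coordinate of $t_x\eta$.

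Define polynomial maps $\eta_l',\eta_l:X\to\Lambda^l$ by
\begin{equation}\label{eta}
\eta_l'=\begin{cases}\gamma t_x\eta_{\tau(l)},&l\in\Gamma_2,\\ v_l,&l\notin\Gamma_2,\end{cases}
\qquad
\eta_l=\begin{cases}\iota_\varepsilon\eta'_{l+1},&l\in A_0,\\ \eta_l',&l\notin A_0,\end{cases}
\end{equation}
where $\varepsilon$ is the covector $v\mapsto v^{a+1}(\eta_a'\wedge v)$. This recursion terminates.
Indeed, the $\tau$-orbit of $l\notin A$ avoids $A$ and leaves $\Gamma_2$. For $l\in A_0$, the vector
$\eta_l$ requires $\eta_a'$ with $a\notin A$, and $\eta'_{l+1}$. Either $l+1\notin A$, or
$\eta'_{l+1}$ is obtained from $\eta_{l+1}$ by going once around a cycle of $\tau$.

Put $f_{[k]}=x_{[k]}$. For the set $S=S(l,h)$ of a non-deleted cell, put $f_S=\Phi_h(\eta_l,x)$ if
the cell is shifted and $f_S=\Phi_h(\eta_l',x)$ otherwise. For $l\in A_0$ of period $\mu$, put
\[
M_l(x)=(\gamma t_x)^\mu:\Lambda^l\to\Lambda^l,\qquad c_l=\Tr M_l .
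\]
Our extended cluster consists of the functions $f_S$, $S\in\F$, and $c_l$, $l\in A_0$. They are
homogeneous polynomials and eigenvectors of $\HH_\gamma$.

To compute them, we attach to $u\in\N_-$ the finite product
$g=g(u)=\cdots\gamma^2(u)\gamma(u)\in\N_-\cap G_2$. It satisfies $g=\gamma(gu)$, and therefore
\begin{equation}\label{gauge}
g^{-1}(\gamma t_x)\,g=\gamma u^{-1}t_y\qquad\text{for }x=gy .
\end{equation}
Let $U_1=\{y: y_{I_l}\ne0\text{ for all }l\}\supset U_0$. For $y\in U_1$ there is a unique
$u\in\N_-$ such that
\begin{equation}\label{u}
t_y\,wv_l=\pm y_{I_l}\,uv_{l+k}\qquad\text{for all }l .
\end{equation}
Define $\Psi(y)=g(u)y$. Let $q_l$ be the leading coordinate of $\eta_l'$. Induction along
\eqref{eta}, using \eqref{gauge} and \eqref{u}, shows that at $x=\Psi(y)$
\begin{equation}\label{flags}
\eta_l'=q_l\,gv_l,\qquad \eta_l=\pm q_aq_{l+1}\,gwv_l\quad(l\in A_0),
\end{equation}
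and that each $\pm q_l$ is a monomial in the $y_{I_i}$, $i\in\tau(\Gamma_2)$. Hence
\begin{equation}\label{fy}
f_S(\Psi(y))=\begin{cases}\pm q_aq_{l+1}\,y_S&\text{for shifted cells},\\
\pm q_l\,y_S&\text{for the other cells}.\end{cases}
\end{equation}
By \eqref{flags}, $x$ determines $g$. So $\Psi$ is injective, and hence dominant.

We have $q_l=1$ for $l\notin\Gamma_2$, and
\begin{equation}\label{q}
q_l=\pm f_{I_{\tau(l)}}\qquad\text{for }l\in\Gamma_2 .
\end{equation}
This holds by definition unless the last cell with first index $\tau(l)$ is deleted. In that case
it follows from \eqref{dup}, \eqref{flags} and \eqref{fy}, since $q_0=q_n=1$. By \eqref{fy} and
\eqref{q}, the families $(f_S\circ\Psi)$ and $(y_S)$ are related by an invertible monomial
transformation, up to signs.

\subsection{}
The map $\Psi$ respects the brackets of $\N_w$-invariant functions. For $w=1$ this is the
Grassmannian counterpart of \cite[Theorem~3.1]{uni}.

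\begin{proposition}\label{poisson}
Let $\varphi,\varphi'$ be rational functions such that $\varphi\circ\Psi$ and $\varphi'\circ\Psi$
are $\N_w$-invariant. Then
$\{\varphi,\varphi'\}\circ\Psi=\{\varphi\circ\Psi,\varphi'\circ\Psi\}^\st$.
\end{proposition}

\begin{proof}
Take a generic $y$ and $x=\Psi(y)=gy$. Put
\[
\theta_+=\Ad_g^{-1}R_+\nabla\varphi(x),\qquad \theta_-=\Ad_{gu}^{-1}R_-\nabla\varphi(x),\qquad
\zeta=\nabla(\varphi\circ\Psi)(y).
\]
Since $g=\gamma(gu)$, we have $(\theta_+,\theta_-)\in\dd$. Also
$\bar\zeta:=\Ad_g^{-1}\nabla\varphi(x)=\theta_+-\Ad_u\theta_-$ lies in $\s_y^\perp$.

Vary $y$ by $\dot y=\xi y$, where $\xi$ preserves the flag $(wv_l)$. The flag in \eqref{u} then
moves by $\xi$, so $u^{-1}\dot u=\pi_-\Ad_u^{-1}\xi$. The logarithmic derivative of $(g,gu)$ is
$(g^{-1}\dot g,\ \Ad_u^{-1}(g^{-1}\dot g)+u^{-1}\dot u)$, and it lies in $\dd$. The last relation in
\eqref{dual} gives $(\bar\zeta,g^{-1}\dot g)=(\theta_-,u^{-1}\dot u)$. Therefore
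\[
(\zeta,\xi)=(\bar\zeta,\ \xi+g^{-1}\dot g)=(\bar\zeta+\Ad_u\pi_+\theta_-,\ \xi).
\]
This holds for all such $\xi$, so there is $Z$ in the Lie algebra of $w\N_+w^{-1}$ with
\begin{equation}\label{grad}
\zeta=\bar\zeta+\Ad_u\pi_+\theta_-+Z=\theta_++Z-\Ad_u(\pi_0+\pi_-)\theta_- .
\end{equation}
In particular, $\pi_+\zeta=\pi_+(\theta_++Z)$ and $R_0\pi_0\zeta=\pi_0\theta_+$. We mark by a prime
the same objects for $\varphi'$.

The flag $(uv_l)$ contains $\la y\ra$, so $\Ad_u\pi_+\theta_-\in\s_y$. By \eqref{grad}, $Z$
preserves $\la y\ra$; being nilpotent, it lies in $\s_y$. The matrices $\pi_-Z$ and $\pi_-Z'$ belong
to $\operatorname{Lie}\N_w$, so they are orthogonal to $\zeta$ and $\zeta'$. It follows that
$(\pi_+Z,\zeta')=0$. Pairing \eqref{grad} with $\pi_-Z'$ gives $(\theta_+,\pi_-Z')=0$, that is,
$(\theta_+,Z')=(\pi_-\theta_+,Z')$. Finally, $\bar\zeta\in\s_y^\perp$ and \eqref{dual} give
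\[
(\theta_+,\Ad_u\pi_+\theta_-')=(\theta_-,\pi_+\theta'_-)=(\pi_-\theta_+,\theta_+').
\]
Combining these relations, we obtain
\begin{align*}
(R_+\nabla\varphi,\nabla\varphi')&=(\theta_+,\bar\zeta')
=(\theta_+,\zeta')-(\pi_-\theta_+,\ \theta_+'+Z')\\
&=(\pi_+\theta_++\pi_0\theta_+,\ \zeta')=(R^\st\zeta,\zeta').
\end{align*}
It remains to skew-symmetrize.
\end{proof}

\subsection{}
We turn to the operators $M_l$. They satisfy a Lax equation.

\begin{lemma}\label{lax}
For each $l\in A_0$ there is a rational $H_l\in\h_\gamma$ such that, for every function $f$,
\[
\{f,M_l\}=[R_+\nabla f,M_l]+(H_l,\nabla f)M_l .
\]
\end{lemma}

\begin{proof}
Put $\zeta=\nabla f$ and $\xi_\pm=R_\pm\zeta$. The Hamiltonian flow of $f$ is
$\dot x=\xi_-x+\frac12(\Tr\zeta)x$. Since $\zeta\in\s_x^\perp$, the operator $t_x\zeta$ is a fixed
rational multiple of $(\Tr\zeta)t_x$. By equivariance, $\dot t_x=\xi_-t_x-t_x\xi_++bt_x$, where $b$
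is a fixed rational combination of $\Tr\xi_+$ and $\Tr\xi_-$. By \eqref{dual}, on $\Lambda^j$ we have
\[
\gamma\circ\xi_-=(\xi_++b')\circ\gamma,\qquad b'=(D_{[j]},\xi_-)-(D_{[\gamma(j)]},\xi_+).
\]
Hence $\dot M_l-[\xi_+,M_l]$ is $M_l$ times a sum of such scalars. Each scalar is a linear function
of $\pi_0\zeta$. It vanishes at $\pi_0\zeta=\alpha_{\gamma(i)}-\alpha_i$, since then
$\pi_0\xi_+=\alpha_{\gamma(i)}$ and $\pi_0\xi_-=\alpha_i$. So the sum is $(H_l,\zeta)$ with
$H_l\in\h_\gamma$.
\end{proof}

Let $\W$ be the variety of pairs $(y,u)\in X\times\N_-$ such that $t_yv_l\in\C^*uv_{l+k}$ for all
$l\notin A$. It contains the pairs defined by \eqref{u}. It is the product of an affine space and
the set where $y_{I_l}\ne0$ for $l\notin A$. So its invertible functions are, up to constants,
Laurent monomials in the $y_{I_l}$, $l\notin A$.

\begin{lemma}\label{spec}
Fix a marked component of period $\mu$. There are a regular map $K:\W\to GL_d$ and invertible
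functions $\rho_1=1,\rho_2,\dots,\rho_{d-1}$ on $\W$ with the following property. For
$i\in[d-1]$, the operator $(\gamma u^{-1}t_y)^\mu$ on $\Lambda^{a+i}$ preserves the subspace
$v_a\wedge\Lambda^i\la e_{a+1},\dots,e_{a+d}\ra$, acts on it as $\rho_i\Lambda^iK$, and is nilpotent
on the quotient.
\end{lemma}

\begin{proof}
Since $m\notin A$, the vector $y$ is a nonzero multiple of $by_0$, where
$y_0=e_{m+1}\wedge\dots\wedge e_n$ and $b\in\N_+$. Let $C$ be the cyclic shift $e_r\mapsto e_{r+m}$,
and put $T=C^{-1}t_{y_0}$, $b'=u^{-1}bC$. Up to a nonzero scalar,
\[
\gamma u^{-1}t_y=\gamma\,b'\,T\,b^{-1}.
\]
Write the weights of $\Lambda^l$ as $D_{[l]}-\sum\beta_r\alpha_r$. The map $T$ kills a basis vector
if $\beta_m>0$. Otherwise it sends it to a vector of weight $D_{[l+k]}-\sum\beta_r\alpha_{r+k}$,
with indices modulo $n$. In particular $Tv_l=\pm v_{l+k}$. By the definition of $\W$, the matrix
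$b'$ fixes the lines $\C v_{l+k}$, $l\notin A$. So it lies in the upper parabolic subgroup
associated with $A+k$.

Define the {\em depth\/} of a weight as $\sum_{r\notin A}\beta_r$; on the target of $T$, use $A+k$
instead of $A$. None of the four factors increases the depth. On the associated graded space,
$b^{-1}$ and $b'$ preserve the coefficients $\beta_r$ that enter the depth. So $\gamma u^{-1}t_y$
either kills the piece with given $(\beta_r)_{r\notin A}$ or moves these coefficients by
$\tau^{-1}:r\mapsto\gamma(r+k)$. Some iterate of $\tau^{-1}$ is undefined at every $r\notin A$. This
proves nilpotency modulo the subspace of depth zero, which is the subspace in the statement.

Each component of the band defines a subgroup $SL_d$, and the subspaces of depth zero are its
fundamental modules. On them $b^{-1}$ and $b'$ act as nonzero scalars times elements of the
respective $SL_d$ that do not depend on $i$. The maps $\gamma T$ intertwine the actions of
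consecutive copies of $SL_d$, respecting the Chevalley generators. Since $\gamma$ is untwisted,
$(\gamma T)^\mu$ commutes with $SL_d$, so it is a scalar on each module. Thus the operators in
question are proportional to the exterior powers of a single matrix. We take for $K$ the operator
with $i=1$.
\end{proof}

By \eqref{gauge} and the dominance of $\Psi$, the characteristic polynomial of $M_{a+1}(x)$ is a
power of $z$ times
\begin{equation}\label{chi}
\chi(z)=\sum_{i=0}^d(-1)^i\sigma_iz^{d-i},\qquad \sigma_0=1,\qquad
\sigma_i=c_{a+i}/\rho_i\quad(0<i<d).
\end{equation}
Here all $\sigma_i$ lie in $\OO(X)$. By \eqref{fy} and \eqref{q}, the functions $\sigma_d$ and
$\rho_i$ are, up to constants, Laurent monomials in the $f_{I_l}$, $l\notin A$. By
Lemma~\ref{lax}, all $\sigma_i$ and $c_l$ are normal, and $\sigma_i^d/\sigma_d^i$ is a Casimir
function. It is $\HH_\gamma$-invariant, since $\HH_\gamma$ acts on $M_{a+1}$ by conjugation and
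scaling.

\begin{proposition}\label{torus}
The functions $f_S$, $c_l$ identify $U=\{x: f_S(x)\ne0\text{ for }S\in\F\}$ with
$(\C^*)^\F\times\C^{A_0}$. They are log-canonical for \eqref{bra}, with rational coefficients. No
nonconstant Laurent monomial in the $f_S$ is an $\HH_\gamma$-invariant Casimir function.
\end{proposition}

\begin{proof}
Let $y\in U_0$. By \eqref{u}, the operator $(\gamma u^{-1}t_y)^\mu$ sends $wv_l$ to a nonzero
multiple of $v_l$ for $l\in A_0$. So $K_{pr}=0$ for $p\ge r\ge2$, and $K_{r-1,r}\ne0$.

Replacing $y$ by $\nu y$, $\nu\in\N_w$, replaces $u$ by $\nu u$ and multiplies $K$ on the right by
the corresponding block of $\nu^{-1}$. This changes $K_{11},\dots,K_{d-1,1}$ arbitrarily,
independently for different bands, and does not change the other entries. Expanding principal
minors, we see that $\sigma_i$ equals $\pm K_{12}\cdots K_{i-1,i}K_{i1}$ plus a linear combination
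of the $K_{p1}$, $p>i$. Hence $c\circ\Psi$ maps each $\N_w$-orbit in $U_0$ bijectively onto
$\C^{A_0}$.

By Lemma~\ref{std}, each fiber of $f\circ\Psi$ in $U_0$ is an affine space of dimension
$\varkappa$. It is a union of open orbits, so it is a single orbit. Thus $(f,c)\circ\Psi$ is a
bijective morphism of $U_0$ onto $(\C^*)^\F\times\C^{A_0}$, hence an isomorphism. Its inverse
followed by $\Psi$ is inverse to $(f,c)$ on the dense set $\Psi(U_0)$, and therefore on $U$.

The $f_S$ are log-canonical by \eqref{fy}, Lemma~\ref{std}(i) and Proposition~\ref{poisson}. By
Lemma~\ref{lax}, $c_l$ is log-canonical with every eigenvector of $\HH_\gamma$. Finally, the
$\varkappa$ functions $\sigma_i^d/\sigma_d^i$, $0<i<d$, are algebraically independent over the
$f_S$. So the last assertion follows from Lemma~\ref{corank}.
\end{proof}

\subsection{}
We now study the complement of $U$. Call $S\in\F$ {\em stable\/} if $S=I_l$ with
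$l\notin\tau(\Gamma_2)$, and {\em mutable\/} otherwise. The mutable sets $I_{\tau(a+1)}$, one for
each band, are called {\em special}. Put
\[
\Delta_S=\{x\in X:\ f_S(x)=0,\ f_{S'}(x)\ne0\text{ for }S'\ne S\}.
\]

\begin{proposition}\label{div}
{\rm(i)} Each $\Delta_S$ is nonempty.

{\rm(ii)} If $S$ is mutable and not special, then the map $f=(f_{S'})_{S'\in\F}$ has a fiber of
dimension greater than $\varkappa$ in $\Delta_S$.

{\rm(iii)} If $S=I_{\tau(a+1)}$, then there is a Laurent monomial $\lambda$ in the $f_{S'}$,
$S'\ne S$, taken with a sign, such that $\lambda^d/\sigma_d$ is not constant on $X$ and
$\chi(\lambda)$ vanishes on a subset of $\Delta_S$ of codimension one in $X$.
\end{proposition}

\begin{proof}
Let $Y_S$ be the set of points of $X$ at which $y_S=0$ and all other Pl\"ucker coordinates are
nonzero. It is irreducible of codimension one. We say that $r$ is a {\em right end\/} of a set if
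the set contains $r$ but not $r+1$.

{\em Step 1.} Suppose that $S$ is not of the form $I_{\tau(l)}$. The matrix $\gamma(u)$ is
determined polynomially by the vectors $uv_j$, $j\in\Gamma_1$. So $\Psi$ and \eqref{fy} extend to
the set where $y_{I_i}\ne0$ for $i\in\tau(\Gamma_2)$, and $\Psi(Y_S)\subset\Delta_S$. If $S$ is
mutable, then $Y_S\subset U_1$. By Lemma~\ref{std}(iii), the fibers of $(y_{S'})_{S'\in\F}$ in $Y_S$
have dimension greater than $\varkappa$. Since $\Psi$ is injective on $U_1$, (ii) follows.

In the remaining steps $S=I_i$ with $i=\tau(l)$. Put $j=\gamma^{-1}(l)$, so that $j\equiv i+k$ and
$j\ne l$. Let $s_r\in SL_n$ be the standard lift of the $r$th simple reflection. Put $\tilde w=w$
if $S$ is special and $\tilde w=s_lw$ otherwise. The second rule in \eqref{eta} turns the flag
$(s_lv_r)$ into $(\pm\tilde wv_r)$. For $l\ne a+1$ this holds because $s_l$ fixes $v^{a+1}$. For
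$l=a+1$ it holds because the rule does not use $\eta'_{a+1}$.

{\em Step 2.} By \eqref{Phi}, each $y_{S'}$, $S'\in\F\setminus\{[k]\}$, and each $y_{I_r}$,
$r\ne0$, is up to sign a value $\Phi_h(v_r,y)$ or $\Phi_h(wv_r,y)$, attached to a non-deleted or a
last cell. Replace $v_r$ by $s_lv_r$ and $wv_r$ by $\tilde wv_r$. We claim that each value remains a
Pl\"ucker coordinate up to sign, that the leading coordinate of $t_y\tilde wv_i$ is still
$\pm y_S$, and that no value that changes becomes $\pm y_S$.

If $S$ is special, nothing changes, because all cells $(a+1,h)$ are shifted. Otherwise a basis
vector $e_L$ changes only if $l$ is a right end of $L$. This means that $L=[l]$, or that $L=w[r]$
with $r\in A_0$ and $l\in\{a,r+1\}$. In all these cases $l$ is greater than $h$ and smaller than the
level of the cell. For $L=[l]$ this is clear. For a non-deleted shifted cell it follows from
$h<\min(a,k-1)$. For a deleted last cell, either $h=a=0$ and $l=r+1$, or $r=n-1$ and $l=a\ge k>h$.

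So \eqref{Phi} still applies, and the new index set has the right end $l$. The set $S$ does not:
its right ends are $j$ and possibly the first element of a marked component.

It remains to see that $wv_i$ does not change. Otherwise either $i=l\notin A_0$, or $i\in A_0$ and
$l\in\{a,i+1\}$. The first case is impossible, since fixed points of $\tau$ lie in $A_0$. In the
second case $l\in A$, so $l=i+1$ lies in the same component as $i=\tau(l)$. This contradicts
untwistedness.

{\em Step 3.} Let $y\in Y_S$. By Step 2, $(t_y\tilde wv_r)$ is a complete flag whose only vanishing
leading coordinate is in dimension $j$. So it is the flag $(us_jv_r)$ for some $u\in\N_-$, unique up
to right multiplication by $1+tE_{j+1,j}$. Moreover,
\[
t_y\tilde wv_i=\pm y_{S^+}\,us_jv_j,\qquad S^+=S\setminus\{j\}\cup\{j+1\}.
\]
Put $g=g(u)$ and $x=gy$. Since $\gamma(s_j)=s_l$, induction along \eqref{eta} using \eqref{gauge}
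gives
\[
\eta_r'(x)\in\C^*gs_lv_r,\qquad \eta_r(x)\in\C^*g\tilde wv_r\qquad\text{for all }r.
\]
Thus $f_S(x)=\pm q_l(x)=0$, while the other $f_{S'}(x)$ are nonzero by Step 2. So $x\in\Delta_S$,
which proves (i).

The pairs $(y,u)$ form an irreducible variety of dimension $\dim X$. The fibers of
$(y,u)\mapsto x$ have dimension at most one. Indeed, $x$ determines the flag $(gs_lv_r)$, and so
determines $g$ up to one parameter. Then $x$ and $g$ determine $y$ and
$\gamma(u)=\gamma(g)^{-1}g$, and these determine $u$. In particular, the points $x$ fill a set of
codimension one.

{\em Step 4.} Let $S$ be non-special. The group $\N_{\tilde w}=\N_-\cap\tilde w\N_+\tilde w^{-1}$
has dimension $\varkappa+1$. Its Lie algebra is spanned by $E_{l+1,l}$ and
$\Ad_{s_l}\operatorname{Lie}\N_w$. The values in Step 2 are $\N_{\tilde w}$-invariant, by the
argument in Lemma~\ref{std}(i) with $\tilde w$ in place of $w$ in \eqref{cap}. Consider the pairs
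\[
\bigl(\nu y,\ \nu u(1+tE_{j+1,j})\bigr),\qquad t\in\C,\quad \nu\in\N_{\tilde w}\text{ close to }1.
\]
The scalars relating $t_y\tilde wv_r$ to $us_jv_{r+k}$ are the same for all of them. Hence so are
the values $f_{S'}(x)$. By Step 3, (ii) follows if this family has dimension $\varkappa+2$.

If it does not, then $\xi=\Ad_uE_{j+1,j}$ lies in $\operatorname{Lie}\N_{\tilde w}$ and annihilates
$y$. The matrix $\xi$ has rank one and $\xi_{j+1,j}=1$. So either its $j$th column lies in
$\la y\ra$, or its $(j+1)$st row annihilates $\la y\ra$. Only one Pl\"ucker coordinate of $y$
vanishes, so such a column has at least $m$ nonzero entries, and such a row has at least $k\ge3$.
But an element of $\operatorname{Lie}\N_{\tilde w}$ has fewer than $m$ nonzero entries in any column
other than the $l$th, and at most two in any row. This contradiction proves (ii).

{\em Step 5.} Let $S$ be special, so $l=a+1$. The pairs of Step 3 lie in $\W$. Since
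$s_lv_l=\pm wv_l$, the vector $wv_l$ is an eigenvector of $(\gamma u^{-1}t_y)^\mu$ with the nonzero
eigenvalue
\begin{equation}\label{lambda}
\lambda=\pm y_{S^+}\prod_r y_{I_r},
\end{equation}
where $r\ne i$ runs over the cycle of $l$. Hence $\chi(\lambda)=0$ at $x$.

We express $y_{S^+}$ through $\F$. For $p\in S\setminus\{j\}$ and $p'\notin S\cup\{j+1\}$ put
\[
S_1=S\setminus\{p\}\cup\{j+1\},\qquad S_2=S\setminus\{j\}\cup\{p'\},\qquad
S_3=S\setminus\{p\}\cup\{p'\}.
\]
On $Y_S$, a three-term Pl\"ucker relation gives $y_{S^+}=\pm y_{S_1}y_{S_2}/y_{S_3}$. Note that
$i\ne m$, and that $i\in A_0$ only if $i=l$. The following choices place $S_1,S_2,S_3$ in $\F$. The
last two rows take precedence over the first two.
\[
\begin{array}{l|cc|ccc}
&p&p'&S_1&S_2&S_3\\ \hline
i<m&w(i+1)&1&I_{i+1}&S(i,1)&S(i+1,1)\\
i>m&n&w(i)&S(i,j+1)&I_{i-1}&S(i-1,j)\\
i=l=1&3\text{ or }4&2&S(3,1)&[k]&S(3,2)\\
i=l=n-1&n-1&w(n-2)&[k]&S(n-3,k-2)&S(n-3,k-1)
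\end{array}
\]
In the third row, $p=4$ if $3$ is the first element of a marked component, and $p=3$ otherwise.
There is one exception: if $p=4$ and $k=3$, then $p=j$. In this case $S^+=\{1,3,5\}=S(3,1)$ already
lies in $\F$.

So $\pm\lambda$ is a Laurent monomial in the $y_{S'}$, $S'\in\F\setminus\{S\}$. Formulas \eqref{fy}
hold at our points $x$ as well, and they do not involve $q_{a+1}=\pm f_S$. They turn $\lambda$ into
a Laurent monomial in the $f_{S'}$, $S'\ne S$.

Finally, the set $S_3$ has the right end $j$. The sets $S_1$, $S_2$, the sets $I_r$ in
\eqref{lambda}, and the sets $I_r$ with $r\notin A$ do not. So $y_{S_3}$ occurs in
$(\lambda^d/\sigma_d)\circ\Psi$ with exponent $-d$. In the exceptional case $y_{S^+}$ occurs with
exponent $d$, because $\{1,3,5\}$ is not a cyclic interval. This proves (iii).
\end{proof}

\subsection{}
We can now prove the main result.

\begin{theorem}\label{main}
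After rescaling by constants, the functions $f_S$, $S\in\F$, and $c_l$, $l\in A_0$, form an extended
cluster of a regular complete generalized cluster structure on $X$. This structure is compatible
with \eqref{bra} for every $R_0$, and all its variables are eigenvectors of $\HH_\gamma$. The stable
variables are the $n-|\Gamma_1|$ functions $f_S$ with $S$ stable and the $\varkappa$ functions
$c_l$. The exchange polynomial of a special variable is $\chi(\lambda)$ up to a monomial factor, and
all other exchange polynomials are binomials.
\end{theorem}

\begin{proof}
We verify the assumptions of Proposition~\ref{criterion}, with $J=\F$.

{\em Condition\/} (C1). By Proposition~\ref{torus}, the $f_S$ form a basis of the group of units of
$\OO(U)$ modulo constants. The prime factors of $\prod f_S$ form another basis. By
Proposition~\ref{div}(i), each $f_S$ has a prime factor that divides no other $f_{S'}$. These
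$|\F|$ primes exhaust the second basis, so each $f_S$ is a power of one of them, and the exponent
is~$1$. This proves (C1). In particular, $\chi(\lambda)$ vanishes on all of $\Delta_S$ for special
$S$.

{\em Condition\/} (C2). The Jacobian $\bigwedge df_S\wedge\bigwedge dc_l/\vol$ is regular on $X$
and invertible on $U$, so it is a constant times a monomial in the $f_S$. It is divisible by every
mutable $f_S$. Indeed, for non-special $S$ the map $(f,c)$ has a fiber of positive dimension in
$\Delta_S$, by Proposition~\ref{div}(ii). For special $S$, the equation $\chi(\lambda)=0$ is a
nontrivial relation between the other functions on $\Delta_S$.

For $l\notin A$, the degree of $f_{I_l}$ is the length of the sequence $l,\tau(l),\tau^2(l),\dots$,
continued while it is defined. The sequences starting at $l\notin\tau(\Gamma_2)$ partition
$(\Z/n)\setminus A$. So the degrees of the stable $f_S$ add up to $n-|A|$. The degrees of the $c_l$
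add up to $|A|$, and $\vol$ has degree $n$. Hence the degree of the Jacobian is the sum of the
degrees of the mutable $f_S$, which proves (C2).

{\em The polynomials $P_S$.} Let $P_S$ be given by Lemma~\ref{blowup}. Consider the Laurent
monomials in $f$ that are $\HH_\gamma$-invariant and Poisson commute with all functions of the chart
except possibly $f_S$. By Proposition~\ref{torus}, the coefficient of the bracket with $f_S$ embeds
this group into $\mathbb Q$. So the group is cyclic; let $Y$ be a generator.

Let $S$ be mutable and not special. By Lemma~\ref{blowup}, $\Delta_S$ is the product of a line and
the hypersurface $P_S=0$ in $(\C^*)^{\F\setminus\{S\}}\times\C^{A_0}$. So
Proposition~\ref{div}(ii) means that $P_S(f^0,c)=0$ identically in $c$ for some point $f^0$ of the
torus. By Lemma~\ref{eigen}, each coefficient of $P_S$, viewed as a polynomial in $c$, is a monomial
times a polynomial in $Y$. All of them are divisible by $Y-Y(f^0)$. Since $P_S$ is irreducible, it
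equals $Y-Y(f^0)$ up to a monomial factor, and $Y$ is not constant. Put $Y_S=Y$.

Let $S$ be special. By \eqref{chi}, $\chi(\lambda)$ has degree one in $c_{a+1}$, with an invertible
coefficient. So it is irreducible, and it equals $P_S$ up to a monomial factor. Put
$Y_S=\lambda^d/\sigma_d$.

In both cases $Y_S$ is, up to a constant, a nonconstant Laurent monomial in $f$ and the ratio of the
extreme terms of $P_S$. By Lemma~\ref{eigen} and Proposition~\ref{torus},
\begin{equation}\label{comp}
\{\log Y_S,\log f_{S'}\}=\begin{cases}\epsilon_S,&S'=S,\\ 0,&S'\ne S,\end{cases}
\qquad \epsilon_S\in\mathbb Q\setminus\{0\}.
\end{equation}
Thus $P_S$ is not an eigenvector of $\partial_S$, and no mutable variable is normal. Since all
$\sigma_i$ and $c_l$ are normal, the monomials $\sigma_d$ and $\rho_i$ involve only stable
variables. So every $P_S$ has the form \eqref{exch}, apart from nonzero numerical coefficients.

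{\em The seed.} Inverting $Y_S$ if needed, we assume $\epsilon_S>0$. Let $b_{SS'}$ be the exponent
of $f_{S'}$ in $Y_S$. Computing $\{\log Y_S,\log Y_{S'}\}$ in two ways gives
$\epsilon_Sb_{S'S}=-\epsilon_{S'}b_{SS'}$. So the matrix $(b_{SS'})$ on mutable indices is
skew-symmetrizable. By \eqref{comp}, the $Y_S$ are multiplicatively independent. Hence we can
rescale the $f_S$ and the $P_S$ so that the extreme coefficients of every $P_S$ equal $1$. Each
$c_l$ occurs in exactly one term of one polynomial, and rescaling it makes that coefficient equal
to $1$ as well.

Now Proposition~\ref{criterion} applies. A different choice of $R_0$ changes the bracket by the
bivector field of an element of $\Lambda^2\h_\gamma$. Since all variables are eigenvectors of
$\HH_\gamma$, they remain log-canonical.
\end{proof}

\begin{example}\label{ex}
Let $k=3$, $n=6$, $\gamma(1)=2$ and $\gamma(5)=4$. Then $A=\{2,4\}$ is one band with $d=2$, and we
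mark $\{2\}$. The stable variables are $x_{123},x_{234},x_{456},x_{126}$ and $c_2$. Up to sign,
\[
f_{156}=x_{156}x_{245}-x_{146}x_{246},\qquad f_{125}=x_{125}x_{245}-x_{124}x_{246}.
\]
The variable $f_{156}$ is special, and $\lambda=\pm f_{125}x_{456}/x_{145}$. Up to the signs of its
terms, the exchange polynomial is
\[
x_{456}f_{125}^2+c_2f_{125}x_{145}+x_{126}x_{234}x_{456}x_{145}^2 .
\]
Its extreme terms share the stable factor $x_{456}$.
\end{example}

\section{The group $SL_n$}\label{sec:SL}

Let $R_+$ and $\bar R_+$ be operators \eqref{R} on $\mathfrak{sl}_n$ with triples $\gamma$ and
$\bar\gamma$. Let $\nabla^R$ and $\nabla^L$ be the gradients on $SL_n$ for the actions
$Z\mapsto e^{t\xi}Z$ and $Z\mapsto Ze^{t\xi}$. The brackets in the conjecture of
\cite{GSVM,uni} are
\begin{equation}\label{SLbra}
\{f,f'\}=(\bar R_+\nabla^Lf,\nabla^Lf')-(R_+\nabla^Rf,\nabla^Rf').
\end{equation}
For $R_+=\bar R_+$ this is the Sklyanin bracket.

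\begin{proof}[Proof of Theorem~\ref{introSL}]
Let $w_0$ be the antidiagonal permutation matrix. The operator
$R'_+=\Ad_{w_0}(1-R_+)\Ad_{w_0}$ has the form \eqref{R} for the triple
$\gamma'(i)=n-\gamma^{-1}(n-i)$. The left translation by a scalar multiple of $w_0$ of determinant
one turns \eqref{SLbra} into
\begin{equation}\label{SLbra2}
\bigl((R'_+-\tfrac12)\nabla^Rf,\nabla^Rf'\bigr)+\bigl((\bar R_+-\tfrac12)\nabla^Lf,\nabla^Lf'\bigr).
\end{equation}

Define a triple for $GL_{2n}$ by $\hat\gamma(i)=\gamma'(i)$ and $\hat\gamma(n+i)=n+\bar\gamma(i)$,
and let $X$ be the cone over $G_n(2n)$. The map $\tau$ interchanges $[n-1]$ and $n+[n-1]$, and
$\tau^2(n-i)=n-\delta(i)$. So $\hat\gamma$ is untwisted, and Theorem~\ref{main} applies. The
functions $p=x_{[n]}$ and $p'=x_{(n,2n]}$ are stable variables. We identify $SL_n$ with
$\{p=p'=1\}\subset X$ by sending $Z$ to the exterior product of the columns of $\binom Z{\mathbf 1}$.
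The block diagonal subgroup $SL_n\times SL_n$ acts on it by $Z\mapsto g_1Zg_2^{-1}$.

Take the operator in the class of $\hat\gamma$ that equals $R'_+\oplus\bar R_+$ on
$\mathfrak{sl}_n\oplus\mathfrak{sl}_n$ and $\frac12$ on the span of $\mathbf 1$ and $D=D_{[n]}$. Put
$\zeta=\nabla f$ and $\zeta'=\nabla f'$. Since $\zeta\zeta'=\frac1n(\Tr\zeta)\zeta'$, the
off-diagonal blocks contribute to \eqref{bra} the term
\[
\tfrac12(D,[\zeta,\zeta'])=\tfrac1{2n}\bigl((\mathbf 1,\zeta)(D,\zeta')-(\mathbf 1,\zeta')(D,\zeta)\bigr).
\]
As $\mathbf 1,D\in\h_{\hat\gamma}$, this term can be cancelled by a change of $R_0$ within the
class. For the resulting bracket, $p$ and $p'$ are Casimir functions, and the restriction to $SL_n$
is \eqref{SLbra2}.

Set $p=p'=1$ in all seeds. By (C1) and Lemma~\ref{blowup}, the remaining variables of each seed
freely generate $\C(SL_n)$, and $\OO(SL_n)$ lies in the corresponding ring of Laurent polynomials.
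So we get a regular generalized cluster structure on $SL_n$, compatible with \eqref{SLbra2}, whose
upper cluster algebra contains $\OO(SL_n)$.

The translates of $SL_n$ by the torus $\exp(\C\mathbf 1+\C D)$ cover $\{pp'\ne0\}$, and all
variables are eigenvectors of this torus. Hence two variables that are coprime on $X$ have no common
divisor of zeros on $SL_n$. The last paragraph of the proof of Proposition~\ref{criterion} now shows
that the structure is complete.
\end{proof}

\end{document}
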